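\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{tikz}
\usetikzlibrary{decorations.pathmorphing}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{mainresult}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{citedthm}{Theorem}

\begin{document}

\title{Splitting paths in the whirl graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kurkofka showed that any two vertices of the whirl graph, a countable planar graph, are linked by arbitrarily many edge-disjoint order-compatible paths, but never by infinitely many.
We give a short self-contained proof.
The finite path systems grow from a single path by repeated splitting, and infinite ones are excluded by monotonicity.
\end{abstract}

\maketitle

\section{Introduction}

\noindent ``Are $a$ and $b$ necessarily connected by $\delta$ paths such that [\ldots] no two have an edge in common, and the common vertices of any two of the paths always occur in the same order along both going from $a$ to $b$?''
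(Dirac~\cite{Dirac}, as quoted in~\cite{PRS}).
Here $a$ and $b$ are vertices already known to be linked by an infinite number $\delta$ of edge-disjoint paths.
For $\delta=\aleph_0$ this is a question of \emph{ubiquity}, that is, of whether arbitrarily large finite packings force an infinite one.
The model for such questions is Halin's theorem~\cite{Halin} that this holds for packings of disjoint rays.

Two $u$--$v$ paths are \emph{order-compatible} if, read from $u$ to $v$, they list the vertices they share in the same order.
Kurkofka introduced the whirl graph to show that ubiquity can fail for such paths between all pairs of vertices at once, even in the plane.
The purpose of this note is to give a simpler proof of his result:

\begin{mainresult}[Kurkofka~\cite{Whirl}]\label{main}
The whirl graph is countable and planar.
Any two distinct vertices of it are linked by $k$ edge-disjoint pairwise order-compatible paths for every $k\in\N$, but not by infinitely many such paths.
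\end{mainresult}

\subsection*{Earlier work}

The first negative answer to Dirac's question, for $\delta=\aleph_0$, is due to Zelinka~\cite{Zelinka}, who used a different graph.
Pitz, Real and Schaut recently completed his work; see their introduction for the history.

\begin{citedthm}[\cite{PRS}]
The answer to Dirac's question is positive for an infinite cardinal $\delta$ if and only if $\delta$ has uncountable cofinality.
\end{citedthm}

\noindent Theorem~\ref{main} is used in~\cite{Typical,FareyChar} to show that certain results on Farey graph minors do not extend to topological minors.
Its proof in~\cite{Whirl} has two parts.
The finite path systems are obtained from infinite edge-connectivity and the following general fact, which is credited there to Kneip and also noted in~\cite{PRS}.

\begin{citedthm}[{\cite[Theorem~2.1]{Whirl}}]
Two vertices that are linked by $k\in\N$ edge-disjoint paths are also linked by $k$ edge-disjoint pairwise order-compatible paths.
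\end{citedthm}

\noindent This is proved by uncrossing a path system with as few edges as possible.
Infinite systems are then excluded by a cutvertex lemma, together with a separation argument that traps a particular three-edge subpath in one of the paths.

Our proof needs neither the theorem above nor the separation argument.
The new step is that the cutvertex lemma yields the finite systems as well: it lets us split a path into two edge-disjoint paths merely by skipping vertices, and skipping vertices cannot destroy order-compatibility.
For infinite systems we shorten Kurkofka's argument.
We keep his idea of comparing a path with another that uses only shorter edges, but we reach the contradiction at a single vertex.
The cutvertex lemma is his \cite[Lemma~2.2]{Whirl}, and it is generalised in~\cite{KK}; we prove it below as Lemma~\ref{order}.

Section~\ref{sec:proof} contains the definition of the whirl graph and the whole proof.

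\section{Proof of Theorem~1}\label{sec:proof}

\noindent Our notation follows~\cite{Diestel}; in particular, $xPy$ is the subpath of a path $P$ from $x$ to~$y$.
A \emph{$u$--$v$ bundle} is a set of edge-disjoint pairwise order-compatible $u$--$v$ paths.

For $n\ge 0$ let $V_n:=\{\,i/3^n\mid i=0,1,\ldots,3^n\,\}$.
For $n\ge1$, a \emph{block of level $n$} consists of four consecutive points $x<a<b<y$ of $V_n$ with $x,y\in V_{n-1}$.
The \emph{whirl graph} $G$ has vertex set $\bigcup_n V_n$, and every block of level $n$ contributes the three \emph{edges of level $n$}
\[
    xb,\qquad ba,\qquad ay;
\]
see Figure~\ref{fig:block}.
The edges of level $n$ thus form a finite path $G_n$ with vertex set~$V_n$.
We write $G_{>n}:=\bigcup_{m>n}G_m$.
Since an edge of level $m$ lies in the interval between two consecutive points of $V_{m-1}$,
\begin{equation}\tag{$\ast$}\label{nojump}
    \text{\emph{no edge of $G_{>n}$ has a point of $V_n$ strictly between its ends.}}
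\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.7,
  wavy/.style={decorate,decoration={snake,amplitude=1.3pt,segment length=7pt}}]
\draw[red,thick] (0,0) arc (180:0:2);
\draw[gray] (2,0) arc (180:0:1);
\draw[blue,thick] (2,0) arc (180:360:2);
\draw[blue,thick,wavy] (0,0)--(2,0);
\draw[gray,wavy] (2,0)--(4,0);
\draw[red,thick,wavy] (4,0)--(6,0);
\foreach \p in {0,2,4,6} \fill (\p,0) circle (2.8pt);
\node[below left] at (0,0) {$x$};
\node[below left] at (2,0) {$a$};
\node[below right] at (4,0) {$b$};
\node[below right] at (6,0) {$y$};
\node[red] at (0.1,1.7) {$P'$};
\node[blue] at (5.9,-1.7) {$P''$};
\end{tikzpicture}
\caption{A block and its three edges. A path $P$ of higher-level edges (wavy) splits into $P'$ (red) and $P''$ (blue).}
\label{fig:block}
\end{figure}

\begin{lemma}\label{order}
Let $u<v$ be in $V_n$.
Every $u$--$v$ path $P$ in $G_{>n}$ stays in $[u,v]$ and visits all the points of $V_n\cap[u,v]$ in increasing order.
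\end{lemma}

\begin{proof}
Let $w\in V_n\cap[u,v]$.
By~\eqref{nojump}, the path $P$ can change sides of $w$ only by visiting~$w$.
So it visits $w$, and as it does so only once, it runs below $w$ before this visit and above $w$ afterwards.
This gives the order, and the cases $w=u$ and $w=v$ show that $P$ stays in $[u,v]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The graph $G$ is countable.
To see that it is planar, draw its edges as semicircles with ends on the real axis: the edge $ay$ of each block below the axis, and all others above.
Two semicircles on the same side cross only if their ends alternate along the axis.
By~\eqref{nojump} this requires equal levels, and within one level only the edges $xb$ and $ay$ of a common block alternate.
These lie on opposite sides.

\smallskip
\emph{Finite bundles.}
We show by induction on $k\ge 1$ that, for all $n$ and all $u<v$ in $V_n$, the graph $G_{>n}$ contains a $u$--$v$ bundle of size~$k$.
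For $k=1$ take the path $uG_{n+1}v$.

For the step, take a $u$--$v$ bundle of size $k$ in $G_{>n+1}$ and a path $P$ in it.
By Lemma~\ref{order}, $P$ runs from left to right through the blocks of level $n+1$ in $[u,v]$, visiting the points $x,a,b,y$ of each in this order.
Define two $u$--$v$ paths in $G_{>n}$ by taking shortcuts in all these blocks:
\begin{align*}
    P'&\text{ arises from $P$ by replacing each $xPb$ with the edge $xb$;}\\
    P''&\text{ arises from $P$ by replacing each $aPy$ with the edge $ay$.}
\end{align*}
Of $P$, the path $P'$ keeps only the pieces $bPy$, and $P''$ keeps only the pieces $xPa$.
The new edges are distinct and have level $n+1$.
Hence $P'$ and $P''$ share no edge with each other or with the other paths of the bundle.
Their vertex sequences are subsequences of that of $P$, so they are order-compatible with each other and with those paths.
Replacing $P$ with $P'$ and $P''$ therefore gives a bundle of size $k+1$.

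\smallskip
\emph{No infinite bundle.}
Suppose that $\cP$ is an infinite $u$--$v$ bundle, with $u<v$ in $V_n$ say.
Each level has only finitely many edges, so we can pick $P\in\cP$ in $G_{>n}$, let $m>n$ be the highest level of an edge of $P$, and pick $Q\in\cP$ in $G_{>m}$.
By Lemma~\ref{order}, the vertices of $P$ lie in $V_m\cap[u,v]$, and $Q$ visits all of them in increasing order.
As $P$ is order-compatible with $Q$, it is increasing.

But $P$ has an edge of level $m$, so it contains the point $a$ or $b$ of some block of level~$m$.
This point is not in $V_{m-1}$, so it is an inner vertex of $P$ and both edges of $P$ at it have level~$m$.
Thus $P$ contains one of the paths $bay$ and $xba$.
Neither is monotone, a contradiction.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Diestel}
R.~Diestel, \emph{Graph Theory}, 5th ed., Graduate Texts in Mathematics 173, Springer, 2017.

\bibitem{Dirac}
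G.\,A.~Dirac, Problem 6, in: \emph{Theory of Graphs and its Applications} (Proc.\ Sympos.\ Smolenice, 1963), Prague, 1964, 158--159.

\bibitem{Halin}
R.~Halin, \emph{\"Uber die Maximalzahl fremder unendlicher Wege in Graphen}, Math.\ Nachr.\ \textbf{30} (1965), 63--85.

\bibitem{KK}
P.~Knappe and J.~Kurkofka, \emph{The immersion-minimal infinitely edge-connected graph}, J.~Combin.\ Theory Ser.~B \textbf{164} (2024), 492--516.

\bibitem{Whirl}
J.~Kurkofka, \emph{Ubiquity and the Farey graph}, European J.\ Combin.\ \textbf{95} (2021), 103326; arXiv:1912.02147.

\bibitem{FareyChar}
J.~Kurkofka, \emph{The Farey graph is uniquely determined by its connectivity}, J.~Combin.\ Theory Ser.~B \textbf{151} (2021), 223--234.

\bibitem{Typical}
J.~Kurkofka, \emph{Every infinitely edge-connected graph contains the Farey graph or $T_{\aleph_0}\!\ast t$ as a minor}, Math.\ Ann.\ \textbf{382} (2022), 1881--1900.

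\bibitem{PRS}
M.~Pitz, L.~Real and R.~Schaut, \emph{On order-compatible paths in infinite graphs}, arXiv:2603.08454 (2026).

\bibitem{Zelinka}
B.~Zelinka, \emph{Pozn\'amka o nekone\v{c}n\'ych hranov\v{e} disjunktn\'ich syst\'emech cest v grafu} [A remark on infinite edge-disjoint systems of paths in a graph], \v{C}asopis P\v{e}st.\ Mat.\ \textbf{92} (1967), 289--293.

\end{thebibliography}

\end{document}
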